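# The alphabet size of optimal quantum $(r,\delta)$-locally recoverable codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical $(r,\delta)$-locally recoverable codes of length $n$ can meet their Singleton-like bound over alphabets of size about $n$. We prove that the quantum analogue fails, and we determine the alphabet size that is needed. Suppose that $\delta/r$ stays away from $0$ and $1$, that the rate stays away from $0$, and that the distance is proportional to $n$ and divisible by $r$. Then the smallest local dimension of a quantum $(r,\delta)$-locally recoverable code attaining the Singleton-like bound is
$$2^{\Theta(\log n+\min\{r,\,n/r\})},$$
which can be as large as $2^{\Theta(\sqrt n)}$.

The lower bound assumes neither purity nor a stabilizer structure. It holds for disjoint recovery sets, and for arbitrary ones when the relative distance is below a constant. It also extends to codes that are only close to optimal. The upper bound is reached by CSS codes.

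## 1. Introduction

A locally recoverable code (LRC) repairs an erased symbol by reading a few others [4]. In an $(r,\delta)$-LRC, every coordinate belongs to a set of at most $r+\delta-1$ coordinates within which $\delta-1$ erasures can be corrected [18]. These codes obey a Singleton-like bound. A central result of the classical theory, due to Tamo and Barg [22], is that the bound is attained, with large distance, over fields of size about $n$.

Quantum LRCs were introduced by Golowich and Guruswami [3], and quantum $(r,\delta)$-LRCs by Galindo, Hernando, Martín-Cruz and Matsumoto [1]. The latter authors gave a Singleton-like bound for pure codes, together with families attaining it. A recovery set of a stabilizer code supports a nontrivial stabilizer, so pure stabilizer LRCs have distance at most $r+\delta-1$. Larger distances require impure codes, and these can exceed the pure bounds [2].

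Throughout the paper $r\ge\delta\ge2$ and $d>\delta$, and we set
$$\rho=\delta-1,\qquad N=r+\rho,\qquad \kappa=r-\rho,\qquad m=n/N,$$
$$u=\left\lceil \frac{d-\delta}{r}\right\rceil,\qquad g=\min\{u\kappa,\ d-1-u\rho\}.$$
An $((n,q^k,\ge d))_q$ code whose coordinates split into $m$ recovery sets of size $N$ satisfies
$$k\le m\kappa-2g. \tag{1}$$
For $\delta=2$ this is [3, Theorem 36]. In general it is the bound of Guruswami, Kshirsagar and Trivedi [6, Theorem 2.10], applied with the most favourable $d'\le d$. A weaker bound for overlapping recovery sets is due to Ma and Shi [14]. We call
$$e=m\kappa-2g-k$$
the *defect* of the code, and we say that the code is *optimal* when $e=0$.

It is natural to look for a quantum version of the Tamo–Barg theorem, that is, for optimal codes of every distance over small alphabets. The distances proved for the quantum Tamo–Barg codes and their folded versions [3, 6] fall short of (1) by a multiple of $n$. Li, Li, Luo and Ling [12] obtained optimal impure codes over fields of linear size when $r=\delta$, and when $d=ur$ and $\delta\ge u(\kappa-1)$. Alphabet-dependent bounds have been given for pure codes [10, 11, 21] and for CSS codes [13]. To our knowledge, none of them rules out optimal codes over alphabets of linear size.

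We show that no such theorem exists. Our main result, *Theorem 13*, concerns the range in which $\delta/r$ is bounded away from $0$ and $1$. It states that optimal codes satisfy
$$\log q=\Omega\big(\log d+\min\{r,d/r\}\big), \tag{2}$$
and that, when $r$ divides $d$ and $N$ divides $n$, optimal CSS codes exist with
$$\log q=O\big(\log n+\min\{r,d/r\}\big). \tag{3}$$
Thus, for $d$ proportional to $n$, a polynomial alphabet suffices exactly when $\min\{r,n/r\}=O(\log n)$. The lower bound is also stable, since codes of defect $e$ satisfy
$$\log q=\Omega\big(\min\{r,\ d/r,\ \sqrt{d/e}\,\}\big). \tag{4}$$

These lower bounds apply to arbitrary subspaces of $(\mathbb C^q)^{\otimes n}$. For small constant $d/n$ they hold with no assumption on how the recovery sets overlap, and so does (1). They follow from *Theorem 8*, which is valid for all $r$ and $\delta$. For example, it gives $q^2\ge\binom r\delta$ for optimal codes with $r>\delta$ and $d\ge 8r^2$.

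The obstruction comes from the local stabilizers, which can lower the weight of a logical operator inside each recovery set. Over a small alphabet, a typical operator loses more weight in this way than optimality allows. We prove this by a second moment estimate, an idea used by Gopi, Guruswami and Yekhanin [5] for linear maximally recoverable codes. Their argument counts hyperplanes, which a general quantum code does not provide. We replace it by a spectral estimate for completely positive maps, combined with Plotkin-type averaging.

Section 2 collects the facts we need on recovery sets and weight enumerators. Section 3 proves the lower bounds. Section 4 constructs optimal codes and ends with the main theorem. Section 5 contains examples.

## 2. Preliminaries

Let $q\ge2$ be an integer and $[n]=\{1,\dots,n\}$. For $A\subseteq[n]$, we write $\overline A$ for its complement and $\mathcal H_A$ for the space of the qudits in $A$. For an operator $X$ we put $X_A=\operatorname{tr}_{\overline A}X$. Operators on a subspace $V$ are extended by zero and form the space $\operatorname{End}(V)$. Norms of operators are Hilbert–Schmidt norms, and $x^+=\max\{x,0\}$.

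By [9], $V$ corrects erasures at $T$ if and only if there is a state $\omega_T$ such that
$$Y_T=\operatorname{tr}(Y)\,\omega_T\qquad\text{for all }Y\in\operatorname{End}(V). \tag{5}$$
From now on $Q$ is a code of dimension $q^k>1$ and distance at least $d$, and $P$ is the orthogonal projection onto $Q$.

### 2.1. Recovery sets

Let $V_A$ be the range of $P_A$, and put $h(A)=\log_q\dim V_A$. Then $Q\subseteq V_A\otimes\mathcal H_{\overline A}$, and $h(A\cup B)\le h(A)+h(B)$ for disjoint $A$ and $B$.

**Definition 1.** A nonempty set $J$ with $|J|\le N$ is a *recovery set* if $V_J$ corrects erasures at every $T\subseteq J$ with $|T|\le\rho$. The code $Q$ is a *quantum $(r,\delta)$-LRC* if its recovery sets cover $[n]$.

This agrees with the definition in [1]. Indeed, erasures at $T$ can be undone by a channel acting on $J$ if and only if $V_J$ corrects them; see [21, Theorem 1] and [14].

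**Lemma 2.** *Let $J\subseteq A$, where $J$ is a recovery set, and let $T\subseteq J$ with $|T|\le\rho$.*

1. *$\|\operatorname{tr}_TY\|=\|\omega_T\|\,\|Y\|$ for all $Y\in\operatorname{End}(V_J\otimes\mathcal H_{A\setminus J})$.*
2. *$h(A\setminus T)=h(A)+h(T)$ and $h((A\setminus J)\cup T)=h(A\setminus J)+h(T)$.*
3. *$h(A)\le h(A\setminus B)+(|B|-2\rho)^+$ for every $B\subseteq J$. In particular, $h(J)\le(|J|-2\rho)^+\le\kappa$.*

*Proof.* Diagonalize $\omega_T=\sum_l p_l|f_l\rangle\langle f_l|$ with $p_l>0$. Write each $v\in V_J$ as $\sum_l\sqrt{p_l}\,R(v\otimes f_l)\otimes f_l$. Condition (5) says that the linear map $R:V_J\otimes V_T\to\mathcal H_{J\setminus T}$ is an isometry. Hence
$$\operatorname{tr}_TY=R(Y\otimes\omega_T)R^\dagger,\qquad \operatorname{tr}_{J\setminus T}Y=\omega_T\otimes\operatorname{tr}_JY .$$
Taking norms gives Item 1, and taking ranks for $Y=P_A$ gives Item 2.

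For Item 3, choose disjoint sets $T,T'\subseteq B$ of size at most $\rho$ with $|T\cup T'|=\min\{|B|,2\rho\}$. Label them so that $h(T)\ge h(T')$. Then
$$h(A)=h(A\setminus T)-h(T)\le h(A\setminus B)+h(T')+(|B|-2\rho)^+-h(T).\qquad\square$$

### 2.2. Weight enumerators

Choose an orthonormal basis $X^{(0)},X^{(1)},\dots$ of $\operatorname{End}(Q)$ with $X^{(0)}=q^{-k/2}P$. The other basis elements are then traceless. Define
$$a(A)=\|X^{(0)}_A\|^2,\qquad b(A)=\sum_i\|X^{(i)}_A\|^2,\qquad \gamma(A)=\frac12\log_q\frac{b(A)}{a(A)}\ge0 .$$
Up to normalization, $a$ and $b$ are the unitary enumerators of Rains [19]. By (5), $\gamma(A)=0$ when $|A|<d$.

**Lemma 3.** *The following statements hold.*

1. *$b(A)=\|P_{\overline A}\|^2$ and $\gamma(A)+\gamma(\overline A)=k$.*
2. *For disjoint $A$ and $B$, we have $a(A)\le q^{h(B)}a(A\cup B)$ and $\gamma(A\cup B)\le\gamma(A)+h(B)$.*
3. *$\gamma(A\setminus T)=\gamma(A)$ for $A$ and $T$ as in Lemma 2.*
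4. *If $A$ is a union of $v\ge u$ pairwise disjoint recovery sets, then $\gamma(A)\le v\kappa-g$.*

*Proof.* View an orthonormal basis $\psi_i$ of $Q$ as matrices $M_i$ with rows indexed by a basis of $\mathcal H_A$. Computing $b$ in the basis $|\psi_i\rangle\langle\psi_j|$ gives
$$b(A)=\sum_{i,j}\|M_iM_j^\dagger\|^2=\Big\|\sum_iM_i^\dagger M_i\Big\|^2=\|P_{\overline A}\|^2=q^ka(\overline A).$$
This proves Item 1.

The inequality for $a$ in Item 2 is the Cauchy–Schwarz inequality for a partial trace over $V_B$. Applied to complements, it gives $b(A\cup B)\le q^{h(B)}b(A)$, and the inequality for $\gamma$ follows. Item 3 follows from Lemma 2(1).

For Item 4, first let $v=u$. By Item 3 we may delete $\rho$ coordinates from each recovery set, or all of them if it has fewer. This leaves at most $ur$ coordinates. By Item 2, $\gamma(A)\le(ur-d+1)^+=u\kappa-g$. Each further recovery set adds at most $\kappa$. $\square$

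## 3. Lower bounds on the alphabet size

In this section $Q$ is a quantum $(r,\delta)$-LRC. For an integer $s\ge0$, we say that $Q$ satisfies $(\mathrm H_s)$ if one of the following conditions holds:

- (a) $[n]$ is a disjoint union of $m$ recovery sets of size $N$, and $m\ge2u+s$;
- (b) $m\ge3(2u+s)(N/\rho)^3$.

Condition (b) places no restriction on the recovery sets, and it does not require $m$ to be an integer.

### 3.1. Finding disjoint recovery sets

Our first lemma shows that a code of large dimension has many recovery sets that behave like members of a partition.

**Lemma 4.** *Let $p\ge1$ be an integer such that $k\ge(m-p)\kappa$ and $m\ge3p(N/\rho)^3$. Then there are pairwise disjoint sets $\Omega_1,\dots,\Omega_p$ and recovery sets $J_i\subseteq\Omega_i$ such that*
$$h\Big([n]\setminus\bigcup_i\Omega_i\Big)\le(m-p)\kappa$$
*and $\gamma\big(\bigcup_{i\in S}\Omega_i\big)=\gamma\big(\bigcup_{i\in S}J_i\big)$ for every $S\subseteq[p]$.*

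*Proof.* Let $Z$ be a maximal set with $h(Z)=0$. Its qudits are in a fixed pure state, so $V_J=V_{J\cap Z}\otimes V_{J\setminus Z}$ for every $J$. Therefore $\overline Z$ is covered by the recovery sets contained in it, and we use only these. By maximality, $h(I)>0$ for every nonempty $I\subseteq\overline Z$. In particular, these recovery sets have more than $2\rho$ elements.

Two of them, $J$ and $J'$, are either disjoint or share at least $\delta$ coordinates (compare [3, Theorem 9]). To see this, suppose that $I=J\cap J'$ has at most $\rho$ elements. Lemma 2(2), applied to $J'$ and $A=J\cup J'$, gives $h(J)=h(J\setminus I)+h(I)$. Applied to $J$, it gives $h(J\setminus I)=h(J)+h(I)$. Hence $h(I)=0$, and $I$ is empty.

Split $\overline Z$ into the connected components $\Omega$ of this family of sets. In each component, order the sets so that each one after the first meets an earlier one. Call the coordinates newly covered by a set its *piece*. The first piece of a component is a recovery set, and every later piece has at most $N-\delta$ elements. Lemma 2(3) gives
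$$h(\Omega)\le\hat h(\Omega):=\sum_{B}(|B|-2\rho)^+,$$
where $B$ runs over the pieces of $\Omega$.

Put $\theta=\rho/N$. Assign to a piece of size $x$ the loss
$$\ell(x)=\frac{\kappa x}N-(x-2\rho)^+=\min\Big\{\frac{\kappa x}N,\ 2\theta(N-x)\Big\},$$
and assign to $Z$ the loss $\kappa|Z|/N$. The total loss is $L=m\kappa-\sum_\Omega\hat h(\Omega)$. Since $k=h([n])\le\sum_\Omega\hat h(\Omega)$, we have $L\le p\kappa$.

For a later piece, $\ell(x)\ge\theta^2\kappa x/N$. So $Z$ and the later pieces together contain at most $pN/\theta^2$ coordinates, and there are at least $m-p/\theta^2$ components.

Call a component *simple* if all its later pieces have at most $\rho$ elements. At most $p/\theta^3$ components are not simple. Hence at least $m-2p/\theta^3\ge p/\theta$ components are simple.

A simple component with first piece $J$ satisfies
$$\kappa-\hat h(\Omega)=N-|J|\le\ell(|J|)/\theta,$$
because $|J|>2\rho$. Let $\Omega_1,\dots,\Omega_p$ be the simple components for which this difference is smallest, and let $J_i$ be their first pieces. By averaging, $\sum_i(\kappa-\hat h(\Omega_i))\le L$. Thus
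$$h\Big([n]\setminus\bigcup_i\Omega_i\Big)\le m\kappa-L-\sum_i\hat h(\Omega_i)\le(m-p)\kappa .$$
Finally, by Lemma 3(3), removing the later pieces of simple components in reverse order does not change $\gamma$. $\square$

**Proposition 5.** *Suppose that $Q$ satisfies $(\mathrm H_s)$ and that $e\le s\kappa$. Then there are $u+s$ pairwise disjoint recovery sets whose union $A$ satisfies*
$$\gamma(A)\ge(u+s)\kappa-g-e .$$
*In case (a), any $u+s$ members of the partition will do. Moreover, every code satisfying $(\mathrm H_0)$ obeys the bound (1).*

*Proof.* Put $p=2u+s$. Since $g\le u\kappa$, we have $k\ge(m-p)\kappa$. In case (b) we use Lemma 4. In case (a) its conclusion holds for any $p$ members $\Omega_i=J_i$ of the partition.

Let $A$ be the union of the first $u+s$ sets $J_i$, and let $B$ be the union of the last $u$ sets $\Omega_i$. By Lemma 3,
$$k=\gamma(\overline B)+\gamma(B)\le\gamma(A)+(m-p)\kappa+u\kappa-g,$$
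which is the stated inequality. If $e<0$, the case $s=0$ contradicts Lemma 3(4). $\square$

### 3.2. A second moment estimate inside a recovery set

For an integer $1\le\tau\le\kappa$, put
$$F_\tau=\frac{\binom r{\rho+\tau}}{\binom{r-\delta}{\tau-1}}=\frac{\binom r\delta}{\binom{\delta+\tau-1}\delta}\ \ge\ \Big(\frac r{\delta+\tau-1}\Big)^{\delta}\ \ge\ 1 . \tag{6}$$
Let $J$ be a recovery set of size $N$, and let $D=\dim V_J$. Define
$$\mathcal D_J=\{Y\in\operatorname{End}(V_J):\operatorname{tr}_TY=0\text{ for all }T\subseteq J\text{ with }|T|=\rho+\tau\}.$$
For a stabilizer code, $\mathcal D_J$ is spanned by the logical operators of $V_J$ that have no representative of weight at most $r-\tau$. The next lemma says that this space is small unless $q$ is large.

**Lemma 6.** *With $x=q^{2\tau+\kappa}/(DF_\tau)$, we have $\dim\mathcal D_J\le D^2x/(1+x)$.*

*Proof.* Let $\Pi$ be the projection onto $V_J$. Let $\mathcal E_T$ be the set of the $q^{2|T|}$ tensor products of generalized Pauli matrices supported in $T$, and write $\widetilde E=\Pi E\Pi$. If $E$ has weight at most $\rho$, then $\widetilde E=c_E\Pi$ for a scalar $c_E$. For $|T|=\rho$, set
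$$\alpha(T)=\sum_{E\in\mathcal E_T}|c_E|^2=q^\rho\|\omega_T\|^2 .$$
Choose a set $T^*\subseteq J$ of size $\rho$ that minimizes $\alpha$, and put $\alpha^*=\alpha(T^*)$. Let $U=J\setminus T^*$, so that $|U|=r$. Parseval's identity and Lemma 2(1) give, for $Y\in\operatorname{End}(V_J)$,
$$\sum_{E\in\mathcal E_U}|\operatorname{tr}(\widetilde E^\dagger Y)|^2=q^r\|\operatorname{tr}_{T^*}Y\|^2=q^\kappa\alpha^*\|Y\|^2 . \tag{7}$$

Let $T$ run over the subsets of $U$ of size $\rho+\tau$. Define a linear map $\Phi$ on $\operatorname{End}(V_J)$ by
$$\Phi(Y)=\sum_T\sum_{E\in\mathcal E_T}\widetilde EY\widetilde E^\dagger=q^{\rho+\tau}\sum_T\Pi\,(\operatorname{tr}_TY\otimes\mathcal I_T)\,\Pi,$$
where $\mathcal I_T$ is the identity on $\mathcal H_T$. The second expression shows that $\Phi$ vanishes on $\mathcal D_J$.

Separating the errors of weight at most $\rho$, we write $\Phi=\mu\,\mathrm{id}+\Phi'$, where
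$$\Phi'(Y)=\sum_{\mathrm{wt}(E)>\rho}n_E\,\widetilde EY\widetilde E^\dagger .$$
Here $n_E\le\binom{r-\delta}{\tau-1}$ is the number of sets $T$ containing the support of $E$. The map $\Phi'$ is self-adjoint, and its trace $\sum n_E|\operatorname{tr}\widetilde E|^2$ is nonnegative.

Inside each $T$, fix a subset $T_0$ of size $\rho$. Then
$$\mu\ge\sum_T\alpha(T_0)\ge\binom r{\rho+\tau}\alpha^* . \tag{8}$$
By the Cauchy–Schwarz inequality and Lemma 2(1),
$$\sum_{E\in\mathcal E_T}\|\widetilde E\|^2=q^{\rho+\tau}\|\operatorname{tr}_T\Pi\|^2\le q^{\rho+2\tau}\|\operatorname{tr}_{T_0}\Pi\|^2=q^{2\tau}D\,\alpha(T_0).$$
Summing over $T$ gives $\sum n_E\|\widetilde E\|^2\le q^{2\tau}D\mu$. Together with (7) and (8), this yields
$$\|\Phi'\|^2=\sum_{E,E'}n_En_{E'}|\operatorname{tr}(\widetilde E^\dagger\widetilde E')|^2\le\binom{r-\delta}{\tau-1}q^\kappa\alpha^*\,q^{2\tau}D\mu\le xD^2\mu^2 .$$

Let $\Delta=\dim\mathcal D_J$. Then $\Delta<D^2$, because $\Pi\notin\mathcal D_J$. The map $\Phi'$ has $\Delta$ eigenvalues equal to $-\mu$, and its other $D^2-\Delta$ eigenvalues add up to at least $\mu\Delta$. Hence
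$$\|\Phi'\|^2\ge\mu^2\Delta+\frac{\mu^2\Delta^2}{D^2-\Delta}=\frac{\mu^2D^2\Delta}{D^2-\Delta}.$$
So $\Delta/(D^2-\Delta)\le x$, which concludes the proof. $\square$

### 3.3. An alphabet-dependent bound

We now average Lemma 6 over several recovery sets.

**Proposition 7.** *Let $A$ be the union of pairwise disjoint recovery sets $J_1,\dots,J_v$, where $vr\ge d$. Suppose that $\eta\ge0$ and that*
$$\gamma(A)-\gamma(A\setminus J_y)\ge\kappa-\eta\qquad\text{for every }y.$$
*Then, for $1\le\tau\le\kappa$, the number*
$$\varepsilon=\frac{vr-d}{v\tau}+q^{-2(\kappa-\eta)}$$
*satisfies $\varepsilon\ge1-q^{\tau+2\eta}F_\tau^{-1/2}$. If $\eta=0$, it also satisfies $\varepsilon\ge F_\tau/(F_\tau+q^{2\tau})$.*

*Proof.* We may assume that $|J_y|=N$ for all $y$. Otherwise we append qudits in the state $|0\rangle$ to the code and to $J_y$, which changes neither $h$, $\gamma$ nor the distance.

Write $V_y=V_{J_y}$ and $D_y=\dim V_y$. The operators $X^{(i)}_A$ are vectors in the Hilbert space $\bigotimes_y\operatorname{End}(V_y)$. On that space, consider the density operator
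$$\beta=\frac1{b(A)}\sum_i\big|X_A^{(i)}\big\rangle\big\langle X_A^{(i)}\big| .$$
Let $\beta_y$ be its marginal on the $y$-th factor, and let $\Theta_y$ be the projection onto $\mathcal D_{J_y}^\perp$ in that factor. We bound $\operatorname{Tr}(\beta_y\Theta_y)$ from above using the distance, and from below using Lemma 6.

*The upper bound.* Let $i\ge1$, and let $S\subseteq[v]$ satisfy $vr-|S|\tau<d$. Choose sets $T_y\subseteq J_y$, of size $\rho+\tau$ for $y\in S$ and of size $\rho$ otherwise. Tracing out all the $T_y$ leaves fewer than $d$ qudits, so it annihilates $X^{(i)}_A$.

For $y\notin S$, the map $\operatorname{tr}_{T_y}$ is injective on $\operatorname{End}(V_y)$. For $y\in S$, the spaces $(\ker\operatorname{tr}_{T_y})^\perp$ span $\mathcal D_{J_y}^\perp$ as $T_y$ varies. It follows that $\prod_{y\in S}\Theta_y$ annihilates $X_A^{(i)}$.

The projections $\Theta_y$ commute. So $X_A^{(i)}$ lies in the sum of the eigenspaces of $\sum_y\Theta_y$ with eigenvalue at most $(vr-d)/\tau$. The remaining term $i=0$ has weight $q^{-2\gamma(A)}\le q^{-2(\kappa-\eta)}$ in $\beta$. Therefore some $y$ satisfies
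$$\operatorname{Tr}(\beta_y\Theta_y)\le\varepsilon . \tag{9}$$

*The lower bound.* Let $\psi_i^{xzw}$ be the coordinates of an orthonormal basis of $Q$, where $x$, $z$ and $w$ index orthonormal bases of $V_y$, $\mathcal H_{A\setminus J_y}$ and $\mathcal H_{\overline A}$. We compute $\beta$ in the basis $|\psi_i\rangle\langle\psi_j|$. The entry of $b(A)\beta_y$ in position $((x,x'),(\tilde x,\tilde x'))$ is
$$\sum_{i,j,z,z',w,w'}\psi_i^{xzw}\,\overline{\psi_j^{x'z'w}}\ \overline{\psi_i^{\tilde xzw'}}\,\psi_j^{\tilde x'z'w'}=\sum_{w,w'}(K_{ww'})_{x\tilde x}\,\overline{(K_{ww'})_{x'\tilde x'}},$$
where $K_{ww'}\in\operatorname{End}(V_y)$ is the $(w,w')$ block of $P_{\overline A\cup J_y}$. Thus $b(A)\beta_y=\sum K_{ww'}\otimes\overline{K_{ww'}}$. The triangle inequality, Lemma 3(1), the hypothesis and Lemma 3(2) give
$$\|\beta_y\|\le\frac{\|P_{\overline A\cup J_y}\|^2}{b(A)}=\frac{b(A\setminus J_y)}{b(A)}\le q^{-2(\kappa-\eta)}\,\frac{a(A\setminus J_y)}{a(A)}\le D_y\,q^{-2(\kappa-\eta)} . \tag{10}$$
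By the Cauchy–Schwarz inequality, Lemma 6 and the inequality $D_y\le q^\kappa$,
$$1-\operatorname{Tr}(\beta_y\Theta_y)\le\|\beta_y\|\sqrt{\dim\mathcal D_{J_y}}\le\Big(\frac{D_y}{q^\kappa}\Big)^{3/2}q^{\tau+2\eta}F_\tau^{-1/2}\le q^{\tau+2\eta}F_\tau^{-1/2}.$$
With (9), this proves the first assertion.

If $\eta=0$, Lemma 3(2) forces $D_y=q^\kappa$, and (10) reads $\|\beta_y\|\le1/D_y$. The only density operator on a space of dimension $D_y^2$ with so small a norm is the maximally mixed one. Lemma 6 then gives $\operatorname{Tr}(\beta_y\Theta_y)\ge F_\tau/(F_\tau+q^{2\tau})$. $\square$

We can now state the main result of this section.

**Theorem 8.** *Let $Q$ be an $((n,q^k,\ge d))_q$ quantum $(r,\delta)$-LRC of defect $e$, and let $1\le\tau<\kappa$.*

1. *If $Q$ is optimal and satisfies $(\mathrm H_1)$, then*
$$q^{2\tau}\ge\Big(\frac{d\tau}{4r^2}-1\Big)F_\tau .$$
*Moreover, $V_J$ is an $((N,q^\kappa,\delta))_q$ quantum MDS code for some recovery set $J$.*

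2. *If $Q$ satisfies $(\mathrm H_s)$ for some $s\ge1$ with $e\le s(\kappa-1)$ and $d\tau\ge4sr^2$, then*
$$q^{2\tau+4e/s}\ge F_\tau/16 .$$

*Proof.* In Item 1 we take $s=1$. Put $\eta=e/s$, which is nonnegative by Proposition 5.

For a union $A$ of $v\ge u$ pairwise disjoint recovery sets, let $\phi(A)=v\kappa-g-\gamma(A)$. By Lemma 3(4), $\phi(A)\ge0$. Proposition 5 provides a union of $u+s$ sets with $\phi\le e$.

Starting from this union, remove a set $J_y$ whenever $\gamma(A)-\gamma(A\setminus J_y)<\kappa-\eta$. Each removal lowers $\phi$ by more than $e/s$, so fewer than $s$ removals take place. We arrive at a union of $v$ sets, with $u<v\le u+s$, from which nothing can be removed.

The definition of $u$ gives $d\le vr\le d+2sr$. So Proposition 7 applies, and
$$\varepsilon\le\frac{2sr^2}{d\tau}+q^{-2(\kappa-\eta)} .$$
In Item 2 this is at most $1/2+1/4$. Hence $q^{\tau+2\eta}F_\tau^{-1/2}\ge1/4$, as claimed.

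In Item 1, put $z=F_\tau/(F_\tau+q^{2\tau})$. Since $F_\tau\ge1$ and $\tau<\kappa$, we have $z\ge q^{-2\tau}/2\ge2q^{-2\kappa}$. Thus $z\le\varepsilon$ implies $z\le4r^2/(d\tau)$, which is the stated inequality. Finally, $h(J_y)=\kappa$ by Lemma 3(2), and then $|J_y|=N$ by Lemma 2(3). $\square$

For $\tau=1$ and $d\ge8r^2$, Item 1 gives
$$q^2\ge\frac d{8r^2}\binom r\delta . \tag{11}$$

### 3.4. CSS codes

When $\delta=2$, inequality (11) only gives $q^2=\Omega(d)$. For CSS codes and one residue of $d$ modulo $r$, the argument of [5] applies more directly and gives more. As in [1], $\sigma_A(C)$ denotes the shortened code formed by the words of $C$ supported in $A$.

**Proposition 9.** *Let $Q$ be an optimal CSS code given by $\mathbb F_q$-linear codes $C_2^\perp\subseteq C_1$, and suppose that it satisfies case (a) of $(\mathrm H_1)$. If $r>2\delta$ and $d=ur-\delta$, then*
$$q\ge\Big(\frac u{2\delta}-1\Big)\binom N\delta .$$

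*Proof.* Here $g=u\kappa-\delta-1$. By Proposition 5 and Lemma 3, every member $J$ of the partition has $h(J)=\kappa$, and a union $A$ of $u$ members has $\gamma(A)=\delta+1$.

Each $V_J$ is a quantum MDS code, hence pure [20]. Its stabilizer is given by $\sigma_J(C_1^\perp)$ and $\sigma_J(C_2^\perp)$, so both are $[N,\rho]$ MDS codes.

Computing $b(A)$ in a basis of logical Pauli operators shows that $q^{2\gamma(A)}$ counts the logical classes with a representative supported in $A$. After exchanging $C_1$ and $C_2$ if necessary, we can therefore choose a subspace $H\subseteq C_1$ of dimension $\delta+1$, supported in $A$, with $H\cap C_2^\perp=0$.

Let $J\subseteq A$ be a member of the partition, and let $W\subseteq J$ with $|W|\ge\rho$. Denote by $H_W$ the space of words of $H$ that agree on $W$ with a word of $\sigma_J(C_2^\perp)$. It equals $H$ when $|W|=\rho$, and each further coordinate increases its codimension by at most one.

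Suppose that one set $W_J$ is chosen in each $J\subseteq A$, with $\sum_J(|W_J|-\rho)\ge\delta+1$. Then $\bigcap_JH_{W_J}=0$, since otherwise $C_1\setminus C_2^\perp$ would contain a word of weight less than $d$. In particular, $H_W$ has codimension exactly $|W|-\rho$ when $|W|\le2\delta$.

Let $T\ne T'$ be subsets of $J$ of size $\delta$. For a word of $H_T\cap H_{T'}$, the two local words agreeing with it on $T$ and on $T'$ depend linearly on it, and they coincide on $T\cap T'$. Hence $H_{T\cup T'}$ has codimension at most $\rho-|T\cap T'|$ in $H_T\cap H_{T'}$. Its codimension in $H$ is $\rho+2-|T\cap T'|$. So the $\binom N\delta$ hyperplanes $H_T$ are distinct.

A uniformly random word of $H$ therefore lies in them pairwise independently. By the second moment inequality, it lies in at least one of them with probability at least
$$z=\binom N\delta\Big/\Big(\binom N\delta+q\Big)\ge2q^{-\delta-1}.$$
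For a nonzero word, this happens in at most $\delta$ of the $u$ sets $J$. Thus $u(z-q^{-\delta-1})\le\delta$. This gives $uz\le2\delta$, which is the claim. $\square$

For $\delta=2$ and $u\ge8$, the conclusion is $q=\Omega(dr)$. So even for single erasures, optimal CSS codes do not exist over fields of size $O(n)$ for all parameters.

## 4. Optimal codes and the main theorem

In Subsections 4.1 and 4.2, $q$ is a prime power, $m\ge2u$ is an integer, and duals are Euclidean.

### 4.1. A concatenated construction

Let $\mathcal M_1$ be a $[2r,r]$ MDS code over $\mathbb F_q$, and let $\mathcal M_2=\mathcal M_1^\perp$. Since $2r=N+\kappa$, we may write their words as $(\mathbf c|\mathbf v)$ with $\mathbf c\in\mathbb F_q^N$ and $\mathbf v\in\mathbb F_q^\kappa$. For $j=1,2$, put
$$w_j(\mathbf v)=\min\{\mathrm{wt}(\mathbf c):(\mathbf c|\mathbf v)\in\mathcal M_j\}.$$
The MDS property gives $\delta\le w_j(\mathbf v)\le r$ for $\mathbf v\neq\mathbf 0$. It also gives $w_j(\mathbf v)=r$ when $\mathbf v$ has weight one.

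Let $O_1,O_2\subseteq(\mathbb F_q^\kappa)^m$ be linear codes with $O_2^\perp\subseteq O_1$. Define
$$C_j=\{(\mathbf c_1,\dots,\mathbf c_m):(\mathbf c_y|\mathbf v_y)\in\mathcal M_j\text{ for all }y,\text{ for some }(\mathbf v_1,\dots,\mathbf v_m)\in O_j\}.$$

**Lemma 10.** *Suppose that, for $j=1,2$, we have $\dim O_j=m\kappa-g>m\kappa/2$ and $\sum_yw_j(\mathbf v_y)\ge d$ for every nonzero word of $O_j$. Then $C_1$ and $C_2$ define an optimal CSS quantum $(r,\delta)$-LRC, and its $m$ blocks are recovery sets.*

*Proof.* We have $\dim C_j=\dim O_j+m\rho$. For $(\mathbf c|\mathbf v)\in\mathcal M_1$ and $(\mathbf c'|\mathbf v')\in\mathcal M_2$, we have $\mathbf c\cdot\mathbf c'=-\mathbf v\cdot\mathbf v'$. Comparing dimensions, $C_2^\perp$ is the code obtained from $O_2^\perp$ and $\mathcal M_1$ by the same construction, and symmetrically for $C_1^\perp$.

So $C_2^\perp\subseteq C_1$, and the CSS code [8] has $k=m\kappa-2g$. Every word of $C_1\setminus C_2^\perp$ or $C_2\setminus C_1^\perp$ comes from a nonzero word of $O_1$ or $O_2$, so it has weight at least $d$. Finally, the restrictions of $C_1$ and $C_2$ to a block have distance at least $\delta$. The blocks are therefore recovery sets, by the CSS criterion of [1]. $\square$

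### 4.2. Choosing the outer codes

We use Reed–Solomon outer codes with random changes of basis, in the manner of Thommesen [23]. Factoring out the zeros of a Reed–Solomon word spares us a union bound over its support, and this is what keeps the field small.

**Theorem 11.** *Let $r>\delta$ and $d=ur$. There is an optimal CSS quantum $(r,\delta)$-LRC with parameters $[[n,(m-2u)\kappa+2,d]]_q$ for every prime power $q$ such that*
$$q^{\delta-1}\ge4\,n^{r+1}\binom N\delta^{\min\{r,u\}+1}. \tag{12}$$

*Proof.* Here $g=u\kappa-1$. Condition (12) implies $q\ge n\ge\max\{m,2r\}$, so $\mathcal M_1$ exists. Let $R_l$ be the Reed–Solomon code of dimension $l$ on distinct points $z_1,\dots,z_m$. Put
$$O_1^\circ=R_{m-u+1}\times(R_{m-u})^{\kappa-1},\qquad O_2^\circ=R_{u-1}^\perp\times(R_u^\perp)^{\kappa-1},$$
where the $y$-th block collects the $y$-th coordinates of the $\kappa$ factors. Both codes have dimension $m\kappa-g$, and $(O_2^\circ)^\perp\subseteq O_1^\circ$.

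Choose independent uniformly random matrices $G'_y\in\mathrm{GL}_{\kappa-1}(\mathbb F_q)$, and let $G_y=1\oplus G_y'$. Obtain $O_1$ by applying $G_y$ to the $y$-th block of $O_1^\circ$. Obtain $O_2$ by applying $(G_y^{-1})^{\mathsf T}$ to the $y$-th block of $O_2^\circ$. Then $O_2^\perp\subseteq O_1$.

We show that $O_1$ violates the weight condition of Lemma 10 with probability at most $1/3$. The same proof applies to $O_2$, because the codes $R_l^\perp$ are generalized Reed–Solomon codes with common column multipliers.

A nonzero word of $O_1^\circ$ has $u+i$ nonzero blocks for some $i\ge0$. If $i=0$, only its first factor is nonzero. Each nonzero block then has weight one, and the sum of the values of $w_1$ is $ur$.

Let $i\ge1$. After factoring out the common zeros, the nonzero blocks are scalar multiples of $f(z_y)$, where $f=(f_1,\dots,f_\kappa)$ is a tuple of polynomials with $\deg f_1\le i$ and $\deg f_l<i$ for $l>1$. There are $q^{i\kappa+1}$ such tuples.

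If the word violates the weight condition, there are integers $0\le t_y\le\kappa-1$ with sum $ir+1$, at most $u+i$ of them positive, such that
$$f(z_y)\ne\mathbf 0\quad\text{and}\quad w_1(G_yf(z_y))\le r-t_y\qquad\text{whenever }t_y>0. \tag{13}$$

Fix $f$, $y$ and $t=t_y>0$. If the last $\kappa-1$ coordinates of $f(z_y)$ vanish, then (13) is impossible. Otherwise $G_yf(z_y)$ is uniformly distributed among $q^{\kappa-1}-1$ vectors with the same first coordinate.

If $w_1(\mathbf v)\le r-t$, some word $(\mathbf c|\mathbf v)\in\mathcal M_1$ vanishes on $\rho+t$ coordinates of $\mathbf c$. Prescribing these zeros and the first coordinate of $\mathbf v$ leaves $q^{\kappa-1-t}$ words. So (13) holds at $y$ with probability at most
$$2\binom N{\rho+t}q^{-t}\le\binom N\delta\Big(\frac Nq\Big)^t .$$

These events are independent for different $y$. There are at most $m^{ir+1}$ sequences $(t_y)$. Each has at most $\min\{ir+1,u+i\}\le i(\min\{r,u\}+1)$ positive terms. Hence the probability of a violation with a given $i$ is at most
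$$q^{i\kappa+1}\Big(\frac nq\Big)^{ir+1}\binom N\delta^{i(\min\{r,u\}+1)}\le\left(\frac{n^{r+1}}{q^{\rho}}\binom N\delta^{\min\{r,u\}+1}\right)^{i}\le4^{-i}.$$
Summing over $i\ge1$ gives at most $1/3$. So some choice of the matrices works for both $O_1$ and $O_2$, and Lemma 10 applies. The distance is exactly $d$, because the parameters would violate (1) with $d+1$ in place of $d$. $\square$

For completeness, we show that (1) is attained for every $d$ over a larger field. We adapt the use of linearized Reed–Solomon codes in [17].

**Proposition 12.** *Suppose that $m\kappa>2g$, and let $q_0\ge\max\{m+1,2r\}$ be a prime power. Then there is an explicit optimal CSS quantum $(r,\delta)$-LRC over $\mathbb F_q$, where $q=q_0^\kappa$.*

*Proof.* For $\mathbf v\in\mathbb F_q^\kappa$, let $\operatorname{rk}\mathbf v$ be the dimension of the $\mathbb F_{q_0}$-span of its entries. Linearized Reed–Solomon codes [15] form a chain $L_1\subset L_2\subset\dots\subseteq(\mathbb F_q^\kappa)^m$ with $\dim L_l=l$. Their nonzero words satisfy $\sum_y\operatorname{rk}\mathbf v_y\ge m\kappa-l+1$. The duals satisfy the same inequality for their own dimension [16].

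Take $O_1=L_{m\kappa-g}$ and $O_2=L_g^\perp$, and choose $\mathcal M_1$ defined over $\mathbb F_{q_0}$. The words of $\mathcal M_j$ vanishing on $N-w$ given coordinates, where $\delta\le w\le r$, form a space of dimension $w-\rho$ defined over $\mathbb F_{q_0}$. Hence $w_j(\mathbf v)\ge\operatorname{rk}\mathbf v+\rho$ for $\mathbf v\ne\mathbf 0$. Every nonzero word of $O_j$ therefore satisfies
$$\sum_yw_j(\mathbf v_y)\ge g+1+\rho\lceil(g+1)/\kappa\rceil .$$
If $g=u\kappa$, the right-hand side equals $ur+\delta\ge d$. If $g=d-1-u\rho$, then $g+1>(u-1)\kappa$, and it is again at least $d$. Now apply Lemma 10. $\square$

### 4.3. The alphabet size of optimal codes

**Theorem 13.** *For every $0<\lambda<1/2$ there are constants $c,C>0$ such that the following statements hold whenever $\lambda r\le\delta\le(1-\lambda)r$.*

1. *Let $Q$ be any $((n,q^k,\ge d))_q$ quantum $(r,\delta)$-LRC. Assume either that $[n]$ is a disjoint union of $m\ge(2+\lambda)u$ recovery sets of size $N$, or that $m\ge9u(N/\rho)^3$. Then its defect $e$ is nonnegative, and*
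$$\log q\ge c\,\min\big\{r,\ d/r,\ \sqrt{d/e}\,\big\},$$
*where the last term is omitted if $e=0$. If $Q$ is optimal, then*
$$\log q\ge c\,\big(\log d+\min\{r,d/r\}\big).$$

2. *If $m\ge2u$ is an integer and $r$ divides $d$, then an optimal CSS quantum $(r,\delta)$-LRC exists for every prime power $q$ with*
$$\log q\ge C\,\big(\log n+\min\{r,d/r\}\big).$$

*Proof.* Logarithms are natural. Item 2 follows from (12), since $\delta-1\ge\lambda r/2$ and $\binom N\delta\le4^r$.

In Item 1, the hypothesis implies $(\mathrm H_s)$ for $s\le1$ and for $s\le\lambda u$. So $e\ge0$ by Proposition 5. Let $M$ be the minimum in the first inequality. Since $q\ge2$, we may assume that $M\ge18/\lambda^2$. Put
$$s=\Big\lceil\frac d{rM}\Big\rceil\le\frac{2d}{rM},\qquad\tau=\Big\lceil\frac{8r}M\Big\rceil\le\frac{9r}M .$$
Since $d\le2ur$, we have $s\le4u/M\le\lambda u$. We also have
$$d\tau\ge4sr^2,\qquad\tau\le\frac{\lambda r}2<\kappa,\qquad\frac es\le\frac{erM}d\le\frac rM\le\kappa-1 .$$
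So Theorem 8(2) applies. By (6),
$$F_\tau\ge(1-\lambda/2)^{-\lambda r}\ge\exp(\lambda^2r/2).$$
Since $\lambda^2r\ge\lambda^2M\ge18$, we obtain
$$\frac{22r}M\log q\ge\frac{\lambda^2r}2-\log16\ge\frac{\lambda^2r}4 .$$
This proves the first inequality.

It remains to show that $\log q=\Omega(\log d)$ when $Q$ is optimal. If $d\ge8r^2$, then (11) and $\binom r\delta\ge r$ give $q^2\ge d/(8r)\ge\sqrt{d/8}$.

Suppose that $d<8r^2$ and $\delta\ge3$. A quantum MDS code of distance $\delta\ge3$ has length at most $q^2+\delta-2$ [7, Theorem 10]. By Theorem 8(1), $q^2>r>\sqrt{d/8}$.

Finally, if $d<8r^2$ and $\delta=2$, then $d<32/\lambda^2$ is bounded. This concludes the proof. $\square$

**Remark 14.** The second alternative in Item 1 holds whenever $d\le\lambda^4n/1200$. In that range, optimal codes have the largest dimension among all quantum $(r,\delta)$-LRCs of the same length and distance, whatever their recovery sets.

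In [12], a code is called optimal when the bound of [6] holds for $d$ and fails for $d+1$. Such a code has $e<2$. Since $\min\{r,d/r\}\le\sqrt d$, it also needs $\log q=\Omega(\min\{r,d/r\})$.

**Remark 15.** We do not settle the following cases.

- When $r\nmid d$, the upper bound available is that of Proposition 12, namely $\log q=O(r\log n)$. For $d\ge r^2$ it is within a factor $O(\log n)$ of (2).
- For fixed $r>\delta$, with $r\mid d$ and $d$ proportional to $n$, our results place the least $q$ between $\Omega(\sqrt n)$ and $O(n^{(r+1)/(\delta-1)})$. They do not determine the exponent.
- We do not know whether the term $\sqrt{d/e}$ in (4) is best possible.
- Overlapping recovery sets are treated only under condition (b).

## 5. Examples

**Example 1.** Take $(r,\delta)=(100,50)$, so that $N=149$ and $\kappa=51$. Let $m=2000$ and $d=80000$. By Theorem 11, optimal codes with parameters $[[298000,20402,80000]]_q$ exist for all large prime powers $q$. By (11), every code with these parameters and $2000$ disjoint recovery sets has
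$$q\ge\binom{100}{50}^{1/2}>3\cdot10^{14}.$$
Classical Tamo–Barg codes with this length and locality need only about $3\cdot10^5$ symbols.

**Example 2.** Let $\delta\ge3$, $r=2\delta$, $d=r^2$ and $n=576\,rN$. Then $N/\rho\le4$, so Theorem 13 applies with no assumption on the recovery sets. The largest possible value of $k$ is $574\,r\kappa+2$. The smallest $q$ for which some quantum $(r,\delta)$-LRC attains it is $2^{\Theta(\sqrt n)}$.

**Example 3.** Keep the parameters $n$, $d$, $r$ and $\delta$ of Example 2, and suppose that $q$ is bounded by a polynomial in $n$. By (4), every quantum $(r,\delta)$-LRC then has $e=\Omega(n/\log^2n)$. Thus it encodes $\Omega(n/\log^2n)$ fewer qudits than the bound (1) allows.
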